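# Pentagons that commute up to scalars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that the pentagon of a semisimple category with a tensor product commutes up to a scalar on every quadruple of simple objects. We prove that the scalars form a 4-cocycle on a grading group of the category, provided that the fusion rules have a unit and duals. This answers a question of Johnson-Freyd, Ostrik, and Yu. The proof works over any field, requires neither rigidity nor finiteness, and extends to categories that are not semisimple.

1. The grading group
2. The defect of the pentagon
3. Rescalings, braidings, and Hermitian forms

References

## Introduction

Mac Lane (1963) showed that the coherence of an associativity constraint is governed by a single diagram, the pentagon. When one tries to construct a monoidal category, the pentagon often comes out right only up to a scalar. The standard example is the theory of extensions of a fusion category by a finite group $G$ (Etingof, Nikshych, and Ostrik 2010). There the scalar depends only on the degrees of the four objects. It is a 4-cocycle on $G$, and its class is the last obstruction to the existence of the extension.

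In their study of Witt groups and minimal extensions, Johnson-Freyd, Ostrik, and Yu (2026, §4) make this situation into a definition. A semisimple category with a tensor product and associativity isomorphisms is *$G$-quasi-monoidal* if it is faithfully graded by $G$ and its pentagon commutes up to a scalar depending only on the degrees. They ask whether the grading is automatic (ibid., Question 4.3):

> If the pentagon commutes up to a scalar for every quadruple of simple objects, is the category $G$-quasi-monoidal for some group $G$?

We prove that the answer is yes whenever the fusion rules have a unit and duals (Theorem 2.1), and in particular whenever they are those of a fusion ring. The group is the universal grading group. Some hypothesis of this kind is necessary: without duals, there is a counterexample with two simple objects (2.2). The theorem also holds for abelian categories of finite length, with "simple" replaced by "indecomposable".

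In the earlier work, the dependence on degrees is known in advance, and the cocycle identity is read off from the associahedron on five objects (Stasheff 1963). Four of the six pentagonal faces of this polyhedron involve a tensor product of two simple objects. In our situation they therefore contribute operators, which are not known in advance even to commute. We show that the first operator acts on the first two tensor factors and, at the same time, on the last four. In a rigid monoidal category, a familiar argument with duals would force it to be a scalar. We have neither rigidity nor a monoidal category, and we use instead an argument that transports the property from an arbitrary object to the unit (1.2). The other three operators are then treated in turn.

As a consequence, a class in $H^4(G,k^\times)$ is the only obstruction to repairing the pentagon by rescaling the associativity isomorphisms (3.2). The same method applies to hexagons that commute up to scalars (3.4), and to Hermitian forms that are preserved up to scalars (3.5).

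Section 1 contains the lemma on which everything rests, together with the construction of the grading group. For fusion rings, this group is due to Gelaki and Nikshych (2008).

**Notation and Conventions.** Throughout, $k$ is a field and $\mathcal C$ is an essentially small $k$-linear abelian category whose objects have finite length. It is equipped with a $k$-bilinear functor $\otimes$, exact in each variable, and with a natural isomorphism
$$a_{X,Y,Z}\colon (X\otimes Y)\otimes Z\to X\otimes(Y\otimes Z).$$
Exactness is automatic when $\mathcal C$ is semisimple. For objects, we usually abbreviate $X\otimes Y$ to $XY$. Except in (2.2), we assume the following.

**(0.1)** There is a simple object $\mathbf 1$ such that $\mathbf 1\otimes-$ and $-\otimes\mathbf 1$ are isomorphic to the identity functor. For each simple $X$, there is a simple $X'$ such that $\mathbf 1$ is a composition factor of $XX'$.

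No compatibility with $a$ is required in (0.1).

We say that $a$ has *scalar defect* if, for all indecomposable $X,Y,Z,T$, there is a $\nu(X,Y,Z,T)\in k^\times$ such that
$$(1_X\otimes a_{Y,Z,T})\;a_{X,YZ,T}\;(a_{X,Y,Z}\otimes 1_T)=\nu(X,Y,Z,T)\;a_{X,Y,ZT}\;a_{XY,Z,T}.\tag{0.2}$$
For semisimple $\mathcal C$, this is the hypothesis of the question. Unless the contrary is stated, we assume that $a$ has scalar defect.

An endomorphism $f$ of an object is *diagonalizable* if the object is the direct sum of the subobjects $\operatorname{Ker}(f-c)$, $c\in k$.

## 1. The grading group

**Lemma 1.1.** *For $X\neq0$, the functors $X\otimes-$ and $-\otimes X$ are faithful.*

*Proof.* The functors are exact, and so it suffices to show that $XY\neq 0$ for simple $X$ and $Y$. But $(XY)Y'\cong X(YY')$ has $X\mathbf 1\cong X$ as a subquotient. ∎

In particular, the scalar in (0.2) is unique.

**Lemma 1.2.** *Let $X$ and $Y$ be indecomposable, and let $XY=M_1\oplus M_2$. Suppose that there exist an object $W\neq0$ and subobjects $N_1,N_2$ of $YW$ such that*
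$$a_{X,Y,W}(M_iW)=XN_i,\qquad i=1,2.$$
*Then $M_1=0$ or $M_2=0$.*

*Proof.* Call an object $W$ *good* if such $N_1$ and $N_2$ exist. We shall show that $\mathbf 1$ is good.

(a) *A subobject $W'$ of a good object $W$ is good.* The map $(XY/M_i)W'\to(XY/M_i)W$ is a monomorphism, and so
$$M_iW'=M_iW\cap (XY)W'\quad\text{inside }(XY)W.$$
Because $a$ is natural and $X\otimes-$ is exact, $a$ carries this subobject to
$$XN_i\cap X(YW')=X(N_i\cap YW').$$

(b) *A quotient $W''$ of a good object $W$ is good.* The subobject $M_iW''$ is the image of $M_iW$ in $(XY)W''$. Therefore $a$ carries it to $XN_i''$, where $N_i''$ is the image of $N_i$ in $YW''$.

(c) *If $W$ and $V$ are simple and $W$ is good, then $WV$ is good.* Apply the two sides of (0.2), for the quadruple $X,Y,W,V$, to the subobject $(M_iW)V$ of $((XY)W)V$. The left side carries it successively to
$$(XN_i)V,\qquad X(N_iV),\qquad X\otimes a_{Y,W,V}(N_iV).$$
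The right side carries it to $a_{X,Y,WV}(M_i(WV))$, because a nonzero scalar preserves every subobject. Hence $WV$ is good.

By hypothesis, some nonzero object is good. By (a) and (b), some simple object $W$ is good. By (0.1), there is a simple $V$ such that $\mathbf 1$ is a subquotient of $WV$. Now (c), (a), and (b) show that $\mathbf 1$ is good.

Thus $X(Y\mathbf 1)=XN_1\oplus XN_2$ for subobjects $N_i$ of $Y\mathbf 1$ with $XN_i\cong M_i\mathbf 1$. A faithful exact functor reflects isomorphisms, and so $Y\mathbf 1=N_1\oplus N_2$. As $Y\mathbf 1\cong Y$ is indecomposable, one of the $N_i$ is zero, and then so is $M_i$. ∎

**Proposition 1.3.** *Let $X$ and $Y$ be indecomposable, and let $W\neq0$. Let $f\in\operatorname{End}(XY)$ be diagonalizable, and let $g\in\operatorname{End}(YW)$. If*
$$a_{X,Y,W}\,(f\otimes1_W)\,a_{X,Y,W}^{-1}=1_X\otimes g,$$
*then $f$ and $g$ are multiplication by the same scalar.*

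*Proof.* Let $c$ be an eigenvalue of $f$. Let $M_1$ and $M_2$ be the kernel and image of $f-c$, and let $N_1$ and $N_2$ be those of $g-c$. Then $XY=M_1\oplus M_2$, and the exactness of $\otimes$ shows that the hypothesis of (1.2) holds. As $M_1\neq0$, we have $M_2=0$, that is, $f=c$. Therefore $1_X\otimes(g-c)=0$, and $g=c$ by (1.1). ∎

**Definition 1.4.** Let $G$ be the set of classes of indecomposable objects for the equivalence relation generated by the following two relations:

(i) $P\sim P'$ if $\operatorname{Hom}(P,P')\neq0$;

(ii) $P\sim P'$ if both are direct summands of $XY$ for some indecomposable $X$ and $Y$.

For $g\in G$, let $\mathcal C_g$ be the full subcategory of direct sums of objects in the class $g$.

By (i), $\mathcal C=\bigoplus_{g\in G}\mathcal C_g$, and each $\mathcal C_g$ is closed under passage to subquotients. A nonzero object $V$ of $\mathcal C_g$ is said to be *homogeneous* of degree $[V]=g$. By (ii) and (1.1), the product of two indecomposable objects is homogeneous.

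**Proposition 1.5.** *The rule $[X][Y]=[XY]$ makes $G$ into a group, and $\mathcal C=\bigoplus\mathcal C_g$ is a faithful grading. Every grading of $\mathcal C$ by a group $G'$ compatible with $\otimes$ is induced by a homomorphism $G\to G'$.*

*Proof.* We first show that $(XY)Z$ is homogeneous when $X,Y,Z$ are indecomposable. Write $XY=\bigoplus P_j$ and $YZ=\bigoplus Q_l$ with the $P_j$ and $Q_l$ indecomposable, and let $g=[P_1Z]$. Let $M_1$ be the sum of the $P_j$ with $[P_jZ]=g$, and let $M_2$ be the sum of the others. Let $N_1$ be the sum of the $Q_l$ with $[XQ_l]=g$, and let $N_2$ be the sum of the others.

Every isomorphism preserves the decomposition by degrees, and so $a(M_iZ)=XN_i$. By (1.2), $M_2=0$, as required.

It follows that $[PZ]$ is the same for all indecomposable summands $P$ of $XY$, and that $[XQ]$ is the same for all indecomposable summands $Q$ of $YZ$. Thus the product respects (ii) in each variable. It respects (i) because, by (1.1), a nonzero morphism $P\to P'$ gives nonzero morphisms $PZ\to P'Z$ and $XP\to XP'$.

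The product is therefore well-defined. It is associative, and $[\mathbf 1]$ is an identity. Each class contains a simple object $X$, and $[X][X']=[\mathbf 1]$ by (0.1). A monoid in which every element has a right inverse is a group.

Finally, the degree function of any grading is constant under (i) and (ii), and so it factors through $G$. ∎

**Remark 1.6.** Call a function $\phi$ from the indecomposable objects to $k^\times$ a *block function* if $\phi(P)=\phi(P')$ whenever $\operatorname{Hom}(P,P')\neq0$. It defines a natural automorphism of the identity functor. We denote its value on an object $V$ by $\phi(V)$; it is diagonalizable, and acts as $\phi(P)$ on each indecomposable summand $P$ of $V$. By the definition of $G$,

> a block function $\phi$ factors through $G$ if and only if $\phi(XY)$ is a scalar for all indecomposable $X$ and $Y$.

The two composites in (0.2) are natural in each variable. By (1.1), $\nu$ is therefore a block function in each variable. Moreover, (0.2) remains true when one of the four objects is arbitrary, provided that $\nu$ is read as the corresponding automorphism of that tensor factor.

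## 2. The defect of the pentagon

**Theorem 2.1.** *Let $(\mathcal C,\otimes,a)$ satisfy* (0.1) *and have scalar defect $\nu$. Then $\nu(X,Y,Z,T)$ depends only on the degrees of $X,Y,Z,T$ in $G$, and the resulting function $G^4\to k^\times$ is a 4-cocycle. In particular, if $\mathcal C$ is semisimple, then it is $G$-quasi-monoidal.*

*Proof.* Fix indecomposable objects $X,Y,Z,T,U$. With the notation of (1.6), let
$$
\begin{aligned}
A&=\nu(XY,Z,T,U)\in\operatorname{Aut}(XY), &\qquad B&=\nu(X,YZ,T,U)\in\operatorname{Aut}(YZ),\\
C&=\nu(X,Y,ZT,U)\in\operatorname{Aut}(ZT), &\qquad D&=\nu(X,Y,Z,TU)\in\operatorname{Aut}(TU).
\end{aligned}
$$
We use the same letters for the automorphisms that they induce on a larger tensor product. According to (1.6), the first assertion will follow once we show that all four are scalars.

Consider the five bracketings
$$b_1=((YZ)T)U,\quad b_2=(Y(ZT))U,\quad b_3=Y((ZT)U),\quad b_4=Y(Z(TU)),\quad b_5=(YZ)(TU),$$
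and the five edges $e_{ij}\colon b_i\to b_j$ of their pentagon,
$$e_{12}=a_{Y,Z,T}\otimes1,\quad e_{23}=a_{Y,ZT,U},\quad e_{34}=1\otimes a_{Z,T,U},\quad e_{15}=a_{YZ,T,U},\quad e_{54}=a_{Y,Z,TU}.$$
Let $\tilde b_i$ and $\tilde e_{ij}$ be obtained from these by replacing $Y$ with $XY$. By (0.2),
$$e_{34}e_{23}e_{12}=\nu(Y,Z,T,U)\,e_{54}e_{15},\qquad \tilde e_{34}\tilde e_{23}\tilde e_{12}=A\,\tilde e_{54}\tilde e_{15}.\tag{2.1.1}$$

Moving $X$ out of the brackets gives isomorphisms $\theta_i\colon\tilde b_i\to X\otimes b_i$:
$$
\begin{aligned}
\theta_1&=a_{X,(YZ)T,U}\,(a_{X,YZ,T}\otimes1)\,((a_{X,Y,Z}\otimes1)\otimes1),\\
\theta_2&=a_{X,Y(ZT),U}\,(a_{X,Y,ZT}\otimes1),\\
\theta_3&=a_{X,Y,(ZT)U},\\
\theta_4&=a_{X,Y,Z(TU)},\\
\theta_5&=a_{X,YZ,TU}\,(a_{X,Y,Z}\otimes1).
\end{aligned}
$$
They satisfy the following five relations. Each follows from the naturality of $a$ and from (0.2) for the quadruple shown; the third uses naturality alone.
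$$
\begin{aligned}
(1\otimes e_{12})\,\theta_1&=\nu(X,Y,Z,T)\,\theta_2\,\tilde e_{12}, &\qquad& (X,Y,Z,T),\\
(1\otimes e_{23})\,\theta_2&=C\,\theta_3\,\tilde e_{23}, && (X,Y,ZT,U),\\
(1\otimes e_{34})\,\theta_3&=\theta_4\,\tilde e_{34}, &&\\
(1\otimes e_{15})\,\theta_1&=B\,\theta_5\,\tilde e_{15}, && (X,YZ,T,U),\\
(1\otimes e_{54})\,\theta_5&=D\,\theta_4\,\tilde e_{54}, && (X,Y,Z,TU).
\end{aligned}
$$
In particular, each $\theta_j\tilde e_{ij}\theta_i^{-1}$ is the tensor product of $1_X$ with a morphism $b_i\to b_j$. On substituting these expressions into the second equation of (2.1.1), we find that
$$\theta_4\,A\,\theta_4^{-1}=1_X\otimes R,\tag{2.1.2}$$
where
$$R=\nu(X,Y,Z,T)^{-1}\;e_{34}\,C^{-1}\,e_{23}\,e_{12}\,e_{15}^{-1}\,B\,e_{54}^{-1}\,D.$$
The first equation of (2.1.1) allows us to rewrite this as
$$R=\frac{\nu(Y,Z,T,U)}{\nu(X,Y,Z,T)}\;\bigl(e_{34}\,C^{-1}e_{34}^{-1}\bigr)\,\bigl(e_{54}\,B\,e_{54}^{-1}\bigr)\,D.\tag{2.1.3}$$

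We now apply Proposition 1.3 three times.

First, (2.1.2) is the hypothesis of (1.3) for the objects $X$, $Y$, and $W=Z(TU)$. Hence $A$ and $R$ are the same scalar.

Next, let $C'=a_{Z,T,U}(C\otimes1_U)a_{Z,T,U}^{-1}$, so that $e_{34}Ce_{34}^{-1}=1_Y\otimes C'$. Because $R$ is a scalar, (2.1.3) says that, for some $c\in k^\times$,
$$a_{Y,Z,TU}\,(B\otimes1_{TU})\,a_{Y,Z,TU}^{-1}=1_Y\otimes\bigl(c\,C'\,(1_Z\otimes D^{-1})\bigr).$$
By (1.3) for $Y$, $Z$, and $W=TU$, both $B$ and $C'(1_Z\otimes D^{-1})$ are scalars.

Finally, this last statement says that, for some $c'\in k^\times$,
$$a_{Z,T,U}\,(C\otimes1_U)\,a_{Z,T,U}^{-1}=1_Z\otimes c'D.$$
By (1.3) for $Z$, $T$, and $W=U$, both $C$ and $D$ are scalars.

Thus $\nu$ factors through $G^4$. The equality $A=R$ now reads
$$\nu(XY,Z,T,U)\,\nu(X,Y,ZT,U)\,\nu(X,Y,Z,T)=\nu(Y,Z,T,U)\,\nu(X,YZ,T,U)\,\nu(X,Y,Z,TU),$$
which is the cocycle identity. ∎

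**Remark 2.2.** The second half of (0.1) cannot be omitted. Let $\mathcal C$ be the category of finite-dimensional vector spaces graded by the monoid $\{1,e\}$ with $e^2=e$. Let $a_{e,e,e}$ be a scalar $t\neq0,1$, and let $a$ be the identity on the other triples of simple objects.

A product of simple objects is simple, and so the defect is scalar. However, $\nu(e,e,e,e)=t$ and $\nu(1,1,1,1)=1$, whereas $e$ and $1$ have the same degree in every grading by a group.

**Remark 2.3.** When $\mathcal C$ is not semisimple, it is not enough to assume (0.2) for simple objects. Suppose that $\operatorname{char}k\neq2$. Let $\mathcal C$ be the category of finite-dimensional vector spaces with a nilpotent endomorphism $x$, acting on tensor products as $x\otimes1+1\otimes x$. Take $a=1+x^2\otimes x\otimes x$.

The pentagon commutes on simple objects. On four copies of the Jordan block of size 2, its left side is the identity and its right side is $1+2\,x\otimes x\otimes x\otimes x$.

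## 3. Rescalings, braidings, and Hermitian forms

By a *rescaling* of $a$, we mean a natural isomorphism $a'$ such that
$$a'_{X,Y,Z}=\lambda(X,Y,Z)\,a_{X,Y,Z},\qquad \lambda(X,Y,Z)\in k^\times,$$
for all indecomposable $X,Y,Z$. We write $a'=\lambda a$. By naturality and (1.1), $\lambda$ is a block function in each variable. It is not assumed to depend only on degrees.

**Proposition 3.1.** *A rescaling $\lambda a$ has scalar defect if and only if $\lambda$ factors through $G^3$. Its defect is then $\nu\cdot d\lambda$.*

*Proof.* Fix indecomposable $X,Y,Z,T$, and let
$$A=\lambda(XY,Z,T),\qquad B=\lambda(X,YZ,T),\qquad C=\lambda(X,Y,ZT).$$
Put $A'=a_{X,Y,ZT}(A\otimes1)a_{X,Y,ZT}^{-1}$ and $B'=a_{Y,Z,T}(B\otimes1)a_{Y,Z,T}^{-1}$. When $a$ is replaced by $\lambda a$, the composites on the left and right of (0.2) are multiplied on the left by
$$\lambda(X,Y,Z)\,\lambda(Y,Z,T)\,(1_X\otimes B')\qquad\text{and}\qquad (1_X\otimes(1_Y\otimes C))\,A',\tag{3.1.1}$$
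respectively. If $\lambda$ factors through $G^3$, then these are scalars with quotient $d\lambda$.

Conversely, suppose that $\lambda a$ has scalar defect. Then the two expressions in (3.1.1) are proportional, and so
$$A'=1_X\otimes\bigl(c\,(1_Y\otimes C^{-1})\,B'\bigr)$$
for some $c\in k^\times$. By (1.3), $A$ and $(1_Y\otimes C^{-1})B'$ are scalars. A second application of (1.3) shows that $B$ and $C$ are scalars. Now use (1.6). ∎

**Corollary 3.2.** *Some rescaling of $a$ makes $\mathcal C$ into a monoidal category if and only if the class of $\nu$ in $H^4(G,k^\times)$ is trivial. When it is trivial, these rescalings form a torsor under $Z^3(G,k^\times)$.*

*Proof.* By (3.1), $\lambda a$ satisfies the pentagon axiom if and only if $\lambda$ is a 3-cochain on $G$ with $d\lambda=\nu^{-1}$. The unit axiom, in the form given in Etingof et al. 2015, 2.1.1, follows from (0.1). ∎

For example, such a rescaling exists when $G$ is trivial or free, and when $G$ is finite cyclic and $k$ is algebraically closed. In these cases, allowing scalar defects produces no new fusion rules.

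**Remark 3.3.** In the semisimple case, one might hope to allow the scalar in (0.2) to depend also on the isotypic component of $X\otimes Y\otimes Z\otimes T$. Theorem 2.1 then fails.

To see this, start from an Ising category over $\mathbb C$, with simple objects $\mathbf 1,\psi,\sigma$ and $\sigma\sigma=\mathbf 1\oplus\psi$. Let $\lambda(\psi,\sigma,\sigma)=\lambda(\sigma,\sigma,\psi)=-1$, and let $\lambda=1$ on the other triples. In (3.1.1), $B$ is always a scalar, and $A$ and $C$ are scalars unless $X=Y=Z=T=\sigma$.

In that case, the defect of $\lambda a$, transported to $(\sigma\sigma)(\sigma\sigma)$, is $A^{-1}\otimes C^{-1}$. It is $+1$ on the $\mathbf 1$-isotypic component and $-1$ on the $\psi$-isotypic component.

We next consider commutativity constraints. By (2.1), the pentagon commutes up to a scalar on any four homogeneous objects. Mac Lane's coherence argument then shows that any two isomorphisms built from $a$ between two bracketings of a product of homogeneous objects are proportional. We may therefore omit $a$ when computing up to scalars.

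**Proposition 3.4.** *Let $c_{X,Y}\colon XY\to YX$ be a natural isomorphism whose two hexagons commute up to scalars on indecomposable objects. Thus, with the usual associativity isomorphisms understood,*
$$c_{X,YZ}=\mu(X,Y,Z)\,(1\otimes c_{X,Z})(c_{X,Y}\otimes1),\qquad c_{XY,Z}=\mu'(X,Y,Z)\,(c_{X,Z}\otimes1)(1\otimes c_{Y,Z}).$$
*Then $G$ is commutative, and $\mu$ and $\mu'$ factor through $G^3$.*

*Proof.* The first assertion is obvious. As before, $\mu$ and $\mu'$ are block functions in each variable. Fix indecomposable $X,Y,Z,T$.

By naturality, $a_{Y,Z,T}$ intertwines $c_{X,(YZ)T}$ and $c_{X,Y(ZT)}$. Expand each using the first hexagon twice. Up to scalars, both become the composite of $c_{X,Y}$, $c_{X,Z}$, and $c_{X,T}$, followed by $\mu(X,YZ,T)$ in the first case and by $\mu(X,Y,ZT)$ in the second. After cancelling the factor $X$ by (1.1), we find that
$$a_{Y,Z,T}\,\bigl(\mu(X,YZ,T)\otimes1_T\bigr)\,a_{Y,Z,T}^{-1}\quad\text{is proportional to}\quad 1_Y\otimes\mu(X,Y,ZT).$$
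By (1.3) and (1.6), $\mu$ factors through $G$ in its last two variables. The same argument, applied to $c_{(XY)Z,T}$ and $c_{X(YZ),T}$, shows that $\mu'$ factors through $G$ in its first two variables.

Now expand $c_{XY,ZT}$, beginning once with the first hexagon and once with the second. Up to scalars, both expansions give the same composite of $c_{Y,Z}$, $c_{X,Z}$, $c_{Y,T}$, and $c_{X,T}$, because $c_{X,Z}$ and $c_{Y,T}$ act on disjoint factors. Hence $\mu(XY,Z,T)\otimes1_{ZT}$ is proportional to $1_{XY}\otimes\mu'(X,Y,ZT)$. By (1.3), with $W=ZT$, and (1.1), both automorphisms are scalars. This deals with the two remaining variables. ∎

Finally, let $k=\mathbb C$. Let $\mathcal C$ be semisimple, with $\operatorname{End}(X)=\mathbb C$ for every simple $X$, and suppose that $a$ satisfies the pentagon axiom. Fix representatives of the simple objects, and choose a nondegenerate Hermitian form on each space $\operatorname{Hom}(W,XY)$. These induce forms on
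$$\operatorname{Hom}(W,(XY)Z)=\bigoplus_V\operatorname{Hom}(V,XY)\otimes\operatorname{Hom}(W,VZ),$$
and similarly for every other bracketed product. We say that the forms are *compatible up to scalars* if, for all simple $X,Y,Z,W$, the map
$$\operatorname{Hom}(W,(XY)Z)\to\operatorname{Hom}(W,X(YZ))$$
induced by $a$ multiplies the form by a real number $\lambda(X,Y,Z)$ independent of $W$.

**Corollary 3.5.** *If the forms are compatible up to scalars, then $\lambda$ is a 3-cocycle on $G$ with values in $\mathbb R^\times$. If, moreover, $G$ is finite and the forms are positive-definite, then they can be multiplied by positive numbers so that $a$ becomes unitary.*

*Proof.* Passage to the inverse of the adjoint respects orthogonal sums, tensor products, and composites. Therefore $(a^\dagger)^{-1}=\lambda^{-1}a$ also satisfies the pentagon axiom. By (3.1), $\lambda$ factors through $G^3$ and $d\lambda=1$.

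Multiplying the form on $\operatorname{Hom}(W,XY)$ by $\kappa([X],[Y])$ replaces $\lambda$ with $\lambda\cdot d\kappa$. If the forms are positive-definite, then $\lambda>0$. If $G$ is finite, then $H^3(G,\mathbb R_{>0})=0$. Hence there is a positive $\kappa$ with $\lambda\cdot d\kappa=1$. ∎
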